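# Lattice symmetry and the critical behavior of models with infinitely many absorbing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed percolation (DP) is regarded as the generic universality class for models with infinitely many absorbing states and no conservation law. I show that this depends on a lattice symmetry. Without it two vectors are allowed: the drift $\mathbf v$ of the activity, and a vector $\mathbf J$ through which activity gradients are recorded in the frozen background. In $d\ge2$ dimensions they are generically not parallel. The homogeneous active state then becomes unstable before the transition is reached, however weak the asymmetry. This is proved for general mean-field rate equations. With fluctuations it is derived from DP scaling for $d\ge3$, and for $d=2$ if the background relaxes slowly. The instability sets in at a distance proportional to $|\mathbf J_\perp|^{1/(1-\nu_\perp)}$ from the critical point. When symmetry forbids both vectors, as in the dimer-trimer model, I renormalize all marginal memory terms to one loop in $d=4-\epsilon$. DP is then stable, with a new leading correction exponent $(17-\sqrt{97})\epsilon/48$.

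PACS Numbers: 05.70.Ln, 05.50.+q, 64.60.Ht

## 1 Introduction

Janssen and Grassberger [1] argued that a continuous transition into a single absorbing state should be in the DP class unless some special feature prevents it. Jensen and Dickman [2] proposed the same for models with infinitely many absorbing states. Jensen [3] found DP exponents in simulations of the dimer-trimer model, which had seemed to be an exception [4], and concluded that DP is the generic class for such models. Later simulations of the pair contact process, including high dimensions, agree [5].

The theory is less complete. Muñoz *et al.* [6] introduced Langevin equations for the activity and a frozen background. Muñoz, da Silva Santos and Santos [7] renormalized a truncated version, in which the background has no sources and drops out of the steady state, and left the full theory open. Van Wijland [8] argued for a different class with upper critical dimension six. Bias is known to matter when the background is conserved [9] or diffuses [10]. For a frozen, nonconserved background, Park and Park [10] found no effect in one dimension.

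In this article I test the stability of DP against the memory stored in the background. There are two results.

1. **DP is not generic.** If the rules have no point symmetry, the memory contains a relevant perturbation that destabilizes the homogeneous active state. It needs no conservation law, disorder or tuning. It needs two independent directions, so it cannot appear in one dimension.
2. **Symmetry restores DP.** If the point group leaves no vector invariant, every memory term generated by the dynamics is irrelevant to first order in $\epsilon=4-d$.

Section 2 describes the models. Section 3 treats rules without symmetry: Section 3.1 is a mathematical proof, Section 3.2 is a derivation within DP scaling theory, and Section 3.3 ends with an estimate. Section 4 gives the perturbative renormalization of symmetric models, and Section 5 discusses what remains open.

## 2 Models with infinitely many absorbing states.

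In the dimer-trimer model [4] molecules adsorb only on adjacent vacancies, so isolated vacancies are frozen. In the pair contact process [2] isolated particles are frozen. In both cases the background changes only where there is activity, and it affects the growth of that activity.

I consider short-range models with one critical mode and finitely many frozen fields. I assume that the frozen fields relax to unique *natural* values, exponentially in the accumulated activity. This excludes conserved fields.

A simple example has two frozen states, 0 and 1, and an active state 2. An active site at $\mathbf x$ acts on site $\mathbf x+\mathbf e$ in two ways. It *activates* it, $1\to2$, at rate $\alpha_{\mathbf e}$, and it *primes* it, $0\to1$, at rate $\alpha'_{\mathbf e}$. Active sites decay, $2\to0$, at rate 1. A lattice of $V$ sites has $2^V$ absorbing states, all characterized by a vanishing number of active sites. The model thus meets the conditions stated in Ref. [3].

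On large scales let $\phi$ be the activity and $n$ the deviation of the background from its natural value. With one frozen field the leading terms are

$$\partial_t\phi+\mathbf v\cdot\nabla\phi=\nabla^2\phi-\tau\phi-b\phi^2+n\phi+\eta,\tag{1}$$

$$\partial_t n=-s\phi n+\mathbf J\cdot\nabla\phi+\cdots .\tag{2}$$

Here $\eta$ is white noise of variance $2\sigma\phi$, and the dots stand for $\nabla^2\phi$, $\phi^2$ and noise terms. For $\mathbf v=\mathbf J=0$ these are the equations of Refs. [6,7]. A Galilean transformation does not eliminate $\mathbf v$, because it sets the background in motion.

The terms displayed in Eq. (2) give

$$n(t)=n(0)e^{-sU(t,0)}+\int_0^t dt'\,e^{-sU(t,t')}\,\mathbf J\cdot\nabla\phi(t'),\qquad U(t,t')=\int_{t'}^t\phi\,dt'',\tag{3}$$

with all fields at the same position.

I write $\Delta$ for the distance from the critical point on the active side. In DP the density is $\rho\propto\Delta^\beta$ and the correlation length is $\xi\propto\Delta^{-\nu_\perp}$. I also use $x_\phi=\beta/\nu_\perp$ and $Z=\nu_\parallel/\nu_\perp$.

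## 3 Results for models without lattice symmetry.

### 3.1 Mean-field behavior.

Let $a_{\mathbf x}$ and $n_{\mathbf x}$ be vectors of active and frozen densities, with any number of components. Consider smooth, translation-invariant rate equations of finite range,

$$\dot a_{\mathbf x}=F_{\mathbf x}(a,n),\qquad \dot n_{\mathbf x}=H_{\mathbf x}(a,n),\qquad F(0,n)=H(0,n)=0 .$$

Mean-field DP behavior corresponds to a nondegenerate branch of homogeneous steady states $a=\rho r+O(\rho^2)$, $n=n^*+O(\rho)$, with $\rho\propto\Delta$.

The $n$-derivatives of $F$ and $H$ vanish at $a=0$. A perturbation of this branch with wave vector $\mathbf k$ therefore evolves with a matrix of the form

$$\begin{pmatrix}A(\mathbf k)+O(\rho)&\rho W(\mathbf k)+O(\rho^2)\\ C(\mathbf k)+O(\rho)&-\rho M(\mathbf k)+O(\rho^2)\end{pmatrix}.\tag{4}$$

Stationarity at order $\rho$ gives $A(0)r=0$ and $C(0)r=0$.

By a single critical mode I mean that zero is a simple eigenvalue of $A(0)$, and that it continues to an eigenvalue $-\lambda(\mathbf k)$ with

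$$\lambda(\mathbf k)=i\mathbf v\cdot\mathbf k+\mathbf k\cdot D\mathbf k+O(k^3),\qquad D>0 .$$

Let $r(\mathbf k)$ and $\ell(\mathbf k)$ be the right and left eigenvectors, with $\ell^Tr=1$ and $r(0)=r$. Since $C(0)r=0$, a real vector $\mathbf J$ is defined by

$$\ell^TWCr=i\mathbf J\cdot\mathbf k+O(k^2).\tag{5}$$

**Theorem.** *If $\mathbf v$ and $\mathbf J$ are linearly independent, the homogeneous active state is linearly unstable for all sufficiently small $\rho>0$. For $d\ge2$ this condition is open and dense among such rate equations.*

*Proof.* Fix a small $\mathbf k\ne0$, so that $A(\mathbf k)$ is invertible. Look for eigenvalues $\rho\mu$ of (4) and take the Schur complement of the upper left block. As $\rho\to0$ the characteristic equation tends to $\det(\mu-N)=0$, where

$$N(\mathbf k)=-M-CA^{-1}W .$$

By continuity of the roots, it suffices to find $\mathbf k$ with $\operatorname{Re}\operatorname{tr}N>0$.

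The spectral decomposition gives $A^{-1}=-r\ell^T/\lambda+O(1)$, and $|\lambda|\ge{\rm const}\cdot k^2$. Hence, by Eq. (5),

$$\operatorname{tr}N=\frac{i\mathbf J\cdot\mathbf k}{\lambda(\mathbf k)}+O(1).$$

By linear independence there is a unit vector $\mathbf u\perp\mathbf v$ with $\mathbf J\cdot\mathbf u>0$. Put $D_u=\mathbf u\cdot D\mathbf u$ and choose

$$\mathbf k=q\,\mathbf u+q^2D_u\,\mathbf v/|\mathbf v|^2 .$$

Then $\lambda=(1+i)D_uq^2+O(q^3)$, and

$$\operatorname{Re}\operatorname{tr}N=\frac{\mathbf J\cdot\mathbf u}{2D_u\,q}+O(1).\tag{6}$$

This is positive for small $q>0$, which proves the instability.

Openness follows from the continuity of $\mathbf v$ and $\mathbf J$. For density, put $w^T=\ell(0)^TW(0)$ and let $c$ be small. Adding $c\,a_{\mathbf x}(n_{\mathbf x}-n^*)_1$ to $F_{\mathbf x}$ shifts $w_1$ by $c$, so we may assume $w\neq0$. Now consider two changes which vanish on homogeneous states.

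- Adding $c(a_{\mathbf x-\mathbf e}-a_{\mathbf x})$ to $F_{\mathbf x}$ shifts $\mathbf v$ by $c\,\mathbf e$ and leaves $\mathbf J$ fixed.
- Adding $c\,w\,\ell(0)^T(a_{\mathbf x+\mathbf e}-a_{\mathbf x})$ to $H_{\mathbf x}$ shifts $\mathbf J$ by $c|w|^2\mathbf e$ and leaves $\mathbf v$ fixed.

The two vectors can thus be varied independently in every direction. ∎

The rate equations of the three-state model are

$$\dot a_{\mathbf x}=-a_{\mathbf x}+n_{\mathbf x}\sum_{\mathbf e}\alpha_{\mathbf e}a_{\mathbf x-\mathbf e},$$

$$\dot n_{\mathbf x}=(1-n_{\mathbf x}-a_{\mathbf x})\sum_{\mathbf e}\alpha'_{\mathbf e}a_{\mathbf x-\mathbf e}-n_{\mathbf x}\sum_{\mathbf e}\alpha_{\mathbf e}a_{\mathbf x-\mathbf e}.$$

With total rates $\alpha$ and $\alpha'$, the steady state is $n=1/\alpha$, $\rho=1-1/\alpha-1/\alpha'$.

On the square lattice, take $\alpha_{\mathbf e}=\alpha(\frac14\pm\delta)$ for east and west and $\alpha/4$ otherwise. Take $\alpha'_{\mathbf e}=\alpha'(\frac14\pm\delta')$ for north and south and $\alpha'/4$ otherwise. Linearization gives

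$$N(\mathbf k)=-\alpha'-\alpha\,\frac{K+2i\delta'\sin k_2}{K+2i\delta\sin k_1},\qquad K=1-\tfrac12(\cos k_1+\cos k_2).$$

Without bias, $N=-\alpha-\alpha'<0$. With $\delta,\delta'>0$, on the curve $2\delta\sin k_1=-K$,

$$\operatorname{Re}N=-\alpha'-\frac\alpha2+\frac{\alpha\delta'\sin k_2}{K}\simeq\frac{4\alpha\delta'}{k_2}\qquad(k_2\to0^+).$$

Any eastward bias in activation, combined with any northward bias in priming, therefore destabilizes the DP state.

The growing modes are stripes nearly parallel to the drift. A modulation of the background changes the relative activity by an amount of order $k^{-2}$. The activity gradient then changes the background with a factor of order $k$. The gain of this feedback diverges as $1/k$, and the slight tilt of the stripes supplies the phase needed for growth. This resembles the differential-flow instability of Rovinsky and Menzinger [11], but here the threshold vanishes at the transition.

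### 3.2 Scaling behavior.

To include fluctuations I expand in $\mathbf J$ about the exact DP steady state. One growing perturbation is enough for instability, so I omit the dots in Eq. (2).

For $\mathbf J=0$, $\phi$ is ordinary DP in the frame moving with $\mathbf v$. I use three standard scaling properties.

- Correlations decay rapidly beyond the length $\xi$ and the time $\xi^Z$.
- At a distance $R\ll\xi$ from a local operator, $\phi$ contributes a factor of order $R^{-x_\phi}$. For $d>4$ the decay is faster.
- A modulation of the growth rate proportional to $e^{i\mathbf k\cdot\mathbf x+\Omega t}$ produces the density response

$$\chi_0=\Delta^{\beta-1}X(k\xi,p\xi^Z),\qquad p=\Omega+i\mathbf v\cdot\mathbf k .\tag{7}$$

The background remembers for a time $1/(s\rho)$. During this time the activity drifts a distance $|\mathbf v|/(s\rho)$. The calculation is controlled by the ratio of $\xi$ to this distance,

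$$\kappa=\frac{s\rho\,\xi}{|\mathbf v|}\propto s\,\xi^{1-x_\phi}.\tag{8}$$

Since $x_\phi\simeq1.40$ for $d=3$ [12] and $x_\phi=2$ for $d\ge4$, $\kappa$ vanishes at criticality in every dimension $d\ge3$.

Let $\tilde\phi$ be the response field. By Eq. (3), each order in $\mathbf J$ inserts a *memory line*

$$\int d^dx\int_{t>t'}dt\,dt'\;(\tilde\phi\phi)(t)\;e^{-sU(t,t')}\;\mathbf J\cdot\nabla\phi(t').$$

In the moving frame its ends are a distance $|\mathbf v|(t-t')$ apart.

Consider first the exponential. Its first cumulant is $-s\rho(t-t')$. The second is smaller by a factor of order $(s/|\mathbf v|)\int^\xi dR\,R^{-x_\phi}$. The upper limit contributes $O(\kappa)$, and the lower limit is a finite renormalization of $s$. Higher cumulants bring higher powers of $\kappa$. The same integrals govern the correlation of the exponential with the two ends, and so renormalize $\mathbf J$ by a finite factor. With renormalized parameters the exponential is therefore $e^{-s\rho(t-t')}$, up to terms that vanish with $\kappa$.

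Next consider the first-order correction to the response. When $|\mathbf v|(t-t')\gg\xi$ the two ends are uncorrelated. The later end must be connected to the measured density, because $\langle\tilde\phi\phi\rangle=0$. The earlier end must be connected to the applied modulation, because $\langle\nabla\phi\rangle=0$. Each connection gives $\chi_0$, and integration over $t-t'$ yields

$$\delta\chi=\chi_0\,\frac{i\mathbf J\cdot\mathbf k}{\Omega+s\rho}\,\chi_0 .\tag{9}$$

The region $t-t'\lesssim\xi/|\mathbf v|$ shifts the DP parameters. Apart from this shift it is smaller than (9) by a factor $\kappa$ when $|\Omega|\lesssim s\rho$.

Let $\mathbf J_\perp$ be the part of $\mathbf J$ perpendicular to $\mathbf v$. For $\Omega=0$ and $\mathbf k$ along $\mathbf J_\perp$, with $k=1/\xi$, Eqs. (7) and (9) give

$$\left|\frac{\delta\chi}{\chi_0}\right|\propto G\equiv\frac{|\mathbf J_\perp|}{s}\,\Delta^{\nu_\perp-1}.\tag{10}$$

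Since $\nu_\perp<1$, this diverges at the critical point. Thus **$\mathbf J_\perp$ is a relevant perturbation of DP.** It cannot be absorbed in the DP parameters, because (9) varies with $\mathbf v\cdot\mathbf k$ at fixed $p$ and $k$, whereas (7) does not.

The series can be summed for $\kappa\to0$ at fixed $G$. Terms in which the memory lines form one open string between the modulation and the measured density give a geometric series. In every other nonzero term some line is short or lies in a closed loop. A short line costs a factor $\kappa$, as above. In a loop the wave vector is integrated over, and $1/(\Omega+s\rho)$ is of order $1/(s\rho)$ only in a fraction $\kappa$ of the scaling region. A loop therefore also costs a factor $\kappa$. The poles of the geometric series satisfy

$$\Omega+s\rho=i(\mathbf J\cdot\mathbf k)\,\chi_0(k,p).\tag{11}$$

For given $p$, the imaginary part of Eq. (11) fixes $\mathbf v\cdot\mathbf k=O(s\rho G+\xi^{-Z})$. This is a negligible tilt of $\mathbf k$. The real part reads

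$$\operatorname{Re}p+s\rho=-|\mathbf J_\perp|\,k\,\operatorname{Im}\chi_0(k,p).\tag{12}$$

On the imaginary $p$ axis, $\operatorname{Im}\chi_0$ is the sine transform of a nonzero causal response. It is odd and not identically zero. Take $k=1/\xi$ and fix $\operatorname{Im}p\propto\xi^{-Z}$ so that it is negative.

At $\operatorname{Re}p=0$ the right side of Eq. (12) is then a positive constant times $s\rho G$. It exceeds the left side once $G$ passes a fixed value. As $\operatorname{Re}p\to\infty$ the right side tends to zero and the left side diverges. Hence there is a root with $\operatorname{Re}\Omega=\operatorname{Re}p>0$. The DP steady state loses stability at

$$\boxed{\;\Delta_\times\propto\left(|\mathbf J_\perp|/s\right)^{1/(1-\nu_\perp)}\;}\tag{13}$$

No expansion in $\epsilon$ has been used. The exponent is about 2.4 for $d=3$. It is 2 for $d\ge4$, up to logarithms at $d=4$.

As a check, mean-field theory has $\chi_0=\rho/(p+k^2+\Delta)$. At $\operatorname{Re}p=0$ the largest value of the right side of Eq. (12) is $\rho|\mathbf J_\perp|/(4\sqrt\Delta)$. For small $\mathbf J$ this gives $\Delta_\times=(|\mathbf J_\perp|/4s)^2$.

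### 3.3 Two dimensions.

For $d=2$ one has $\nu_\perp\simeq0.733$ and $x_\phi\simeq0.796$ [12]. Now $\kappa\propto s\,\xi^{0.20}$ grows slowly. The derivation still applies if $\kappa\ll1$ at $\Delta_\times$. At fixed $|\mathbf J_\perp|/s$ this holds for all sufficiently small $s$. Equation (13) then applies, with exponent about 3.7.

For $\mathbf J\to0$ at fixed $s$ I have only an estimate, which treats $\theta=1-x_\phi$ as small. In the moving frame the memory line is an equal-time integral along $\mathbf v$. Without the exponential its scaling eigenvalue is $1/\nu_\perp-x_\phi\simeq0.57$.

The product $\phi(R)\phi(0)\propto R^{-x_\phi}\phi(R/2)$ makes the normalized rate $\hat s$ flow as $d\hat s/dl=\theta\hat s-\hat s^2$, where $e^l$ is the scale factor. At $\hat s=\theta$ the end $\nabla_\perp\phi$ gains a dimension $\theta/2$. The end $\tilde\phi\phi$ gains $Q\theta$, where $Q$ is the ratio of its short-distance coefficient to that of $\phi$.

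The eigenvalue is then about $0.57-0.20(Q+\frac12)$. With the four-dimensional value $Q=1$ this is $0.26$, and it stays positive up to $Q\simeq2.3$. This suggests, but does not establish, that $\mathbf J_\perp$ is relevant for every $s$.

## 4 Results for symmetric models.

Suppose now that the point group leaves no vector invariant, so that $\mathbf v=\mathbf J=0$. The dimer-trimer model and the usual pair contact process are of this kind. The DP action is

$$S_0=\int d^dx\,dt\,\left[\tilde\phi(\partial_t-\nabla^2+\tau)\phi+b\tilde\phi\phi^2-\sigma\tilde\phi^2\phi\right].$$

With $g=b\sigma/8\pi^2$ and both fields rescaled equally, the standard one-loop results [13] are

$$\frac{dg}{dl}=\epsilon g-3g^2,\qquad Z=2-\frac g4,\qquad x_\phi=\frac d2-\frac g4 .\tag{14}$$

### 4.1 Memory terms.

Allow any finite set of frozen fields, including vectors and tensors, with arbitrary local sources, nonlinearities and noise. Solve their equations by iteration, average over their noise and order the times. Apart from terms containing the initial state, the additions to $S_0$ are *chains*

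$$\int d^dx\int_{t_0>\dots>t_f}O_0(t_0)\,e^{-s_1U(t_0,t_1)}\,O_1(t_1)\cdots e^{-s_fU(t_{f-1},t_f)}\,O_f(t_f).\tag{15}$$

Each $s_j$ is a sum of relaxation rates, so $\operatorname{Re}s_j>0$. Degenerate rates give derivatives of (15) with respect to $s_j$. Every local operator $O_j$ contains $\phi$, since nothing happens without activity. By causality $O_0$ also contains $\tilde\phi$.

At $d=4$ both fields have dimension 2 and $U$ is dimensionless. Let $e_j$ be the dimension of $O_j$ minus 2. The chain then has eigenvalue $4-\sum e_j$, with $e_0\ge2$.

If $e_j=0$, then $O_j=\phi$, and the integral over $t_j$ is elementary and leaves shorter chains. The only relevant chain is therefore $(e_0,e_1)=(2,1)$, which is the forbidden $\mathbf J$ term. The marginal chains are $(2,2)$, $(3,1)$ and $(2,1,1)$, and they decide stability.

### 4.2 One-loop renormalization.

Shift the fields by fluctuations $\psi,\tilde\psi$. These have mass $m=\tau+2b\phi-2\sigma\tilde\phi$ and noise variance $2\sigma\phi$. To first order in a chain, the one-loop correction consists of all single contractions within it. I write its logarithmic part as $\delta O=-l\,\gamma O$. Power divergences only shift $\tau$.

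A contraction diverges only when its two times approach each other. Contractions between different $O_j$ therefore produce shorter chains, or local terms already in $S_0$. This mixing is triangular and does not affect the eigenvalues. The other contractions lie within an exponential, between an operator and an adjacent exponential, or within an operator.

Most of them follow from one integral. Take a background $\phi\propto e^{i\mathbf q\cdot\mathbf x+\Omega t}$. Two lines leave a noise vertex at time $t-T'$. One ends at $t$ with momentum $\mathbf k$, and the other at $t+T$ with momentum $\mathbf q-\mathbf k$. With $S=T+2T'$ and $u=(T+T')/S$, for any polynomial $Y$,

$$\int_0^\infty\! dT\,\langle\psi(t+T)\,Y(-i\nabla)\psi(t)\rangle=2\sigma\phi\int_{1/2}^1\! du\int\! S\,dS\int_{\mathbf k}Y(\mathbf k)\,e^{-S[(\mathbf k-u\mathbf q)^2+u(1-u)q^2+m+(1-u)\Omega]}.\tag{16}$$

In four dimensions the Gaussian has weight $(4\pi S)^{-2}$ and mean square width $2/S$, and $\int dS/S\to2l$. The means of $u$ and $u^2$ on $[\frac12,1]$ are $3/4$ and $7/12$.

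*Within an exponential.* For $Y=1$, Eq. (16) equals $\sigma\phi\,l/8\pi^2$. Thus $\delta s=-hls$, where $h=\sigma s/8\pi^2$. Rescaling contributes $Z-x_\phi=\epsilon/2$, and $\sigma\propto\sqrt g$. Hence

$$\frac{dh}{dl}=h\left(\epsilon-\tfrac32g-h\right).\tag{17}$$

This equation is linear in $1/h$. At $g=\epsilon/3$ every $h$ with positive real part converges exponentially to $\epsilon/2$. This fixed point of the relaxation rate was found for the truncated theory in Ref. [7]. The exponential behaves like a line defect, as in the theory of localized magnetic fields [14], and the $O_j$ are operators on that line.

*Between an operator and an exponential.* If the exponential lies later in time, Eq. (16) gives

$$\gamma\phi=h\phi,\qquad\gamma\nabla\phi=\tfrac34h\nabla\phi,\qquad\gamma\nabla^2\phi=h\left(\tfrac14\nabla^2+\tfrac12\partial_t+2m\right)\phi .\tag{18}$$

The traceless part of $\partial_i\partial_j\phi$ has $\gamma=7h/12$. If the exponential lies earlier, the gradient carries momentum $\mathbf q-\mathbf k$. Then $\gamma=h$ for $\phi$ and $\gamma=h/4$ for $\nabla\phi$. A response field contracts only with a later exponential:

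$$\int_0^\infty dT\,\langle\psi(t+T)\tilde\psi(t)\rangle=\int_{\mathbf k}\frac1{k^2+m}\to-\frac{ml}{8\pi^2}.\tag{19}$$

*Within an operator.* The diagram of Eq. (16) at $T=0$ gives

$$\langle\psi^2\rangle=-\frac{\sigma l}{8\pi^2}\left(\tfrac12\partial_t-\tfrac14\nabla^2+m\right)\phi .\tag{20}$$

For $\tilde\phi\phi$, with incoming momentum $\mathbf q$ and outgoing momentum $\mathbf q'$, the loop is

$$-4b\sigma\int_{\mathbf k}\frac1{[(\mathbf k+\mathbf q)^2+k^2]\,[(\mathbf k+\mathbf q')^2+k^2]}\to-gl .$$

An extra factor $\mathbf k+\mathbf q$ in the numerator becomes $(3\mathbf q-\mathbf q')/4$. Since $\nabla\tilde\phi$ corresponds to $-i\mathbf q'$,

$$\gamma(\tilde\phi\phi)=g\,\tilde\phi\phi,\qquad\gamma(\tilde\phi\nabla\phi)=\tfrac g4\left(3\tilde\phi\nabla\phi+\phi\nabla\tilde\phi\right),\tag{21}$$

and likewise with the two fields exchanged.

### 4.3 Steady state behavior.

The eigenvalue of a chain is $\Lambda=d+\sum_j(Z-x_j)$. Here $x_j$ is $x_\phi$ for each field of $O_j$, plus the dimensions of its derivatives, plus $\gamma$. The choice $O_0=\tilde\phi\phi$, together with the space integral, contributes

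$$y=d+Z-2x_\phi-g-h=2-\tfrac34g-h=2-\tfrac34\epsilon .\tag{22}$$

By Eq. (18) and the values below it, $x_j-Z$ equals $1-\epsilon/8$ for $\nabla\phi$ at the early end, and $1$ for $\nabla\phi$ in the middle. It equals $2-5\epsilon/24$ for a traceless $\partial_i\partial_j\phi$ at the early end. The chain $(2,1,1)$ thus has $\Lambda=-5\epsilon/8$, and the tensor chain $(2,2)$ has $\Lambda=-13\epsilon/24$.

For the chains $(3,1)$, the operators $\tilde\phi\nabla\phi$ and $\phi\nabla\tilde\phi$ mix through

$$\gamma=\begin{pmatrix}\frac34g+\frac14h&\frac14g\\ \frac14g&\frac34g+h\end{pmatrix}=\frac{\epsilon}{24}\begin{pmatrix}9&2\\2&18\end{pmatrix}.$$

Hence $\Lambda=(1+g/4-\gamma)-(1-\epsilon/8)=5\epsilon/24-\gamma$.

For the scalar chains $(2,2)$, the early end is a combination of

$$P_1=\sigma\tilde\phi\phi,\qquad P_2=b\phi^2,\qquad P_3=\nabla^2\phi,\qquad P_4=\partial_t\phi .$$

The operator $\tau\phi$ gives a local term, so $m\phi$ may be replaced by $2P_2-2P_1$. Equations (18)–(21) give

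$$\begin{aligned}
\gamma P_1&=(g+3h)P_1-2hP_2,\\
\gamma P_2&=g\left(\tfrac12P_4-\tfrac14P_3+2P_2-2P_1\right)+2hP_2,\\
\gamma P_3&=h\left(\tfrac12P_4+\tfrac14P_3+4P_2-4P_1\right),\\
\gamma P_4&=h\left(\tfrac12P_4+\tfrac14P_3-2P_2+2P_1\right).
\end{aligned}\tag{23}$$

The contraction in the last line is the time derivative of Eq. (16) plus the boundary term (20).

Two combinations give only local terms. The first is $P_4-P_3+P_2-2P_1$, the equation of motion. The second is $P_4+(h/g)P_2$, which multiplied by the exponential is $\partial_{t_1}(\phi e^{-sU})$. Eliminating $P_3$ and $P_4$ leaves

$$\gamma=\begin{pmatrix}g+3h&-2h\\-\frac32g&\frac74(g+h)\end{pmatrix}=\frac\epsilon{24}\begin{pmatrix}44&-24\\-12&35\end{pmatrix},$$

$$\Lambda=y+Z-2x_\phi-\gamma=\epsilon-\tfrac12g-h-\gamma .\tag{24}$$

The complete spectrum of the marginal chains is as follows.

| Chain | $\Lambda/\epsilon$ | Value |
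|---|---|---|
| $(3,1)$ | $-(17\mp\sqrt{97})/48$ | $-0.149,\ -0.559$ |
| $(2,2)$, tensor | $-13/24$ | $-0.542$ |
| $(2,2)$, scalar | $-(21\mp\sqrt{137})/16$ | $-0.581,\ -2.044$ |
| $(2,1,1)$ | $-5/8$ | $-0.625$ |

All eigenvalues are negative, so **DP is linearly stable against all symmetric memory terms to first order in $\epsilon$.** The leading correction to scaling decays as $\xi^{-\omega}$, with

$$\omega=\frac{17-\sqrt{97}}{48}\,\epsilon+O(\epsilon^2).\tag{25}$$

Ordinary DP has $\omega=\epsilon+O(\epsilon^2)$, almost seven times larger. The slow mode is a frozen polarization which records the direction of past activity gradients.

There are two checks on Eq. (23). First, add the dimensions $2x_\phi$, $2x_\phi$, $x_\phi+2$ and $x_\phi+Z$ to its diagonal. At the fixed point the two eliminated combinations are then eigenvectors with dimensions $d+Z-x_\phi$ and $2Z$, as they must be.

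Second, for $b=0$ the integrated activity is an elastic interface in a Brownian force field [15]. Its force correlator obeys [16]

$$\partial_l\mathcal D=(\epsilon-2\zeta)\mathcal D+\zeta U\mathcal D'-\tfrac12\left[(\mathcal D-\mathcal D(0))^2\right]'',\qquad\zeta=\epsilon .$$

Perturb $\mathcal D={\rm const}-\hat\sigma U$ by $ce^{-sU}$, and put $h=\hat\sigma s$. This gives $ds/dl=s(\epsilon-h)$ and $dc/dl=-(\epsilon+2h)c$. The coefficient $cs^2$ of the $P_1$ chain then flows at the rate $\epsilon-4h$. This agrees with Eqs. (17) and (24) at $g=0$.

### 4.4 Time-dependent behavior.

Suppose a seed is placed in an absorbing state left by a long critical run on a large lattice. The variable $U$ does not advance during the quiet period, so the chains (15) simply continue across it. No new term appears, and the spreading exponents are those of DP. This accounts, near $d=4$, for the procedure used in Refs. [2,3].

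An initial state with a uniform deviation $n(0)\neq0$ adds the first term of Eq. (3). This is $\tilde\phi\phi$ with an exponential reaching back to $t=0$, so its eigenvalue is the $y$ of Eq. (22). The crossover time then scales as $|n(0)|^{-\mu}$, and the spreading threshold follows a curve $n(0)\propto|\Delta|^{y\nu_\perp}$, with

$$\mu=\frac Zy=1+\frac\epsilon3+O(\epsilon^2),\qquad y\nu_\perp=1-\frac\epsilon4+O(\epsilon^2).\tag{26}$$

Earlier treatments of this term [12,17] assigned it the eigenvalue of $\tau$, which corresponds to the unstable value $h=0$.

Dammer and Hinrichsen [12] measured both exponents in an epidemic model with partial immunization. For $y\nu_\perp$ they found $0.74(8)$ in $d=3$ and $0.47(7)$ in $d=2$, where Eq. (26) gives $0.75$ and $0.50$. For $\mu$ they found $1.4(2)$ and $2.7(7)$, against $1.33$ and $1.67$. Their heuristic formula for $\mu$ agrees with Eq. (26) to first order in $\epsilon$.

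## 5 Summary and discussion

The extension of the DP conjecture to infinitely many absorbing states needs an additional hypothesis. A frozen background defines a rest frame, so a drift of the activity cannot be transformed away. When the background also records gradients transverse to the drift, DP has an additional relevant direction. Symmetry is usually invoked to explain departures from DP, but in these models it protects DP.

The simulations of Refs. [2,3,5] used symmetric rules, and the biased process of Ref. [10] was one-dimensional. They are therefore consistent with these results. A direct test would be the three-state model with two nonparallel biases. Stripes almost parallel to the drift should appear at the distance from threshold given by Eq. (13).

Several questions remain open. I have not determined what replaces DP, which could be a discontinuous transition or a new universality class. In two dimensions the fluctuating case is derived only for slow relaxation. Rules whose symmetry leaves exactly one direction invariant have $\mathbf J\parallel\mathbf v$ and are not covered. Finally, the stability result is of first order in $\epsilon$, so it supports the DP behavior of the two-dimensional dimer-trimer model without proving it. The small coefficient in Eq. (25) makes a two-loop calculation of the polar mode worthwhile.
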